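# Stability of viscous vortex sheets under large perturbations, uniformly in the Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan and Zhao proved that a viscous vortex sheet of any strength is stable for the compressible Navier–Stokes equations on $\mathbb T^2\times\mathbb R$. They assume that the Mach number is small and that the whole perturbation is small, except for its averaged tangential velocity. We prove stability under either of two weaker hypotheses. At every Mach number, it suffices that the non-planar part of the perturbation be small in $L^2$. At small Mach number, it suffices that the limiting incompressible flow be global, and this is also necessary for uniform bounds. In two dimensions, arbitrarily large ill-prepared perturbations are therefore allowed. No spatial weight is needed. If the horizontal averages are integrable, we obtain the optimal decay rates, uniformly in the Mach number.

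## 1. Introduction

### 1.1 Setting

Let $\Omega=\mathbb T^2\times\mathbb R$, with $\mathbb T=\mathbb R/\mathbb Z$ and coordinates $(x_1,x_2,y)$. Consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
\rho(u_t+u\cdot\nabla u)+\varepsilon^{-2}\nabla p(\rho)=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u. \tag{1.1}
$$

Here $\mu>0$, $\mu+\lambda\ge0$ and $p=\rho^\gamma/\gamma$ with $\gamma>1$. Put $\nu=2\mu+\lambda$. The far-field density is $1$. Other normalizations reduce to this one by rescaling $\rho,\mu,\lambda,\varepsilon$.

For any $\bar u=(\bar u_1,\bar u_2,0)$ and $t_0>0$, the *viscous vortex sheet*

$$
\rho=1,\qquad u=U(t,y)=\bar u\,\operatorname{erf}\Big(\frac{y}{\sqrt{4\mu(t+t_0)}}\Big)
$$

solves (1.1). The parameters $\mu,\lambda,\gamma,\bar u,t_0$ are arbitrary and fixed, and all constants may depend on them. Write

$$
\rho=1+\varepsilon b,\qquad u=U+v,\qquad W=(b,v),\qquad W|_{t=0}=W_0=(b_0,v_0).
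$$

Let $f^\flat=\int_{\mathbb T^2}f\,dx_1dx_2$ and $f^\sharp=f-f^\flat$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. The associated incompressible flow is $U+w$, where $w$ is the maximal $H^3$ solution of

$$
w_t-\mu\Delta w+\mathbb P\big((U+w)\cdot\nabla w+w_3U_y\big)=0,\qquad w(0)=\mathbb Pv_0. \tag{1.2}
$$

### 1.2 Known results

Huang, Xin, Xu and Yuan [HXXY] proved stability at fixed Mach number when $t_0$ is large and $W_0$ is small in a weighted $H^3$ space. They obtained $\|W\|_\infty\lesssim t^{-1/2}$ and exponential decay of $W^\sharp$.

The strongest large-data result I know of is due to Yuan and Zhao [YZ]. They allow any $t_0$ and any value of $M_0=\|W_0\|_{H^3}+\|\langle y\rangle^{3/2}W_0^\flat\|$. They require that **both** $\varepsilon$ and

$$
\chi=\|(b_0,v_{03})^\flat\|_{H^1}+\|\langle y\rangle^{3/2}(b_0,v_{03})^\flat\|+\|W_0^\sharp\|_{H^1}
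$$

be small in terms of $M_0$. They conclude (1.5) below and $\|W\|_\infty\lesssim t^{-1/2}$.

There are related results for other backgrounds. Danchin [D1, D2] showed, near constant states on $\mathbb R^d$ and $\mathbb T^d$, that a global incompressible solution yields global slightly compressible ones. Li and Liu treat weak thermal contact waves, which have no velocity jump, at fixed Mach number. They obtain the optimal rate for large one-dimensional perturbations [LL1] and stability of these solutions under small three-dimensional perturbations [LL2]. Ju, Li and Meng [JLM] justify the low Mach limit near thermal diffusion waves on $\Omega$, globally in time for well-prepared data and locally for ill-prepared data.

### 1.3 New results

Call $(\varepsilon,W_0)$ *$M$-admissible* if

$$
0<\varepsilon\le M,\qquad \|W_0\|_{H^3}\le M,\qquad 1+\varepsilon b_0\ge 1/M .
$$

**Theorem 1.1.** *For all $M,A\ge1$ there are $\delta>0$ and $C$ with the following property. Let $(\varepsilon,W_0)$ be $M$-admissible, and assume one of the following:*

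- **(a)** $\|W_0^\sharp\|\le\delta$;
- **(b)** *$\varepsilon\le\delta$, and the solution of (1.2) is global with $\sup_t\|\nabla w\|\le A$.*

*Then (1.1) has a unique global solution with $W\in C([0,\infty);H^3)$ and $\nabla v\in L^2_{\rm loc}([0,\infty);H^3)$. It satisfies*

$$
C^{-1}\le\rho\le C,\qquad \|b\|_{H^3}+\|u\|_\infty+\|\nabla u\|_{H^2}\le C, \tag{1.3}
$$

$$
\|W^\sharp(t)\|_{H^2\cap W^{1,\infty}}\le Ce^{-t/C},\qquad \lim_{t\to\infty}\|W(t)\|_\infty=0. \tag{1.4}
$$

*If in addition $\|W_0^\flat\|_1\le M$, then*

$$
\sup_{t\ge0}\|W\|_{H^3}^2+\int_0^\infty\big(\|\nabla b\|_{H^2}^2+\|\nabla v\|_{H^3}^2\big)dt\le C, \tag{1.5}
$$

$$
(1+t)^{1/4}\|W\|+(1+t)^{1/2}\|W\|_\infty+(1+t)^{3/4}\|\nabla W\|\le C. \tag{1.6}
$$

The first corollary gives conditions on the data alone.

**Corollary 1.2.** *For every $M$ there is $\delta(M)>0$ such that the conclusions of Theorem 1.1 hold, with $C=C(M)$, for all $M$-admissible data with*

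$$
\|\mathbb Pv_0^\sharp\|+\varepsilon\|W_0^\sharp\|\le\delta(M). \tag{1.7}
$$

*For data independent of $x_1$, and in particular in two dimensions, $\varepsilon\|W_0^\sharp\|\le\delta(M)$ suffices.*

The second shows that the assumption on $w$ in (b) cannot be weakened.

**Corollary 1.3.** *Fix any $W_0\in H^3$. Then $w$ is global if and only if, for all small $\varepsilon$, the solutions of (1.1) are global and $\|W\|_{H^3}$ is bounded on bounded time intervals uniformly in $\varepsilon$. If this holds and $W_0^\flat\in L^1$, then $\sup_{t\ge0}\|\mathbb Pv-w\|_{H^2}\to0$ as $\varepsilon\to0$.*

The gains over [YZ] are these.

1. In case (a) the Mach number need not be small.
2. In both cases the averaged density and normal velocity may be large.
3. At small Mach number the whole acoustic part $(b_0,\mathbb Qv_0)$ may be large. In two dimensions the whole perturbation may be large.
4. Stability needs no localization. For the rates, $L^1$ replaces the smaller weighted space.
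5. The non-zero modes decay exponentially, uniformly in $\varepsilon$.

The rates (1.6) are optimal. Indeed, $b=0$, $v=(e^{\mu t\partial_y^2}\varphi)e_1$ is an exact solution, and it attains them when $\varphi=\varphi(y)$ is a Gaussian.

One quantitative point is not improved. The smallness condition in [YZ] is stated with a polynomial relation $(\varepsilon+\chi)M_0^{k_0}\le1$. We do not track the dependence of $\delta$ on $M$, and we do not claim that it is polynomial.

### 1.4 Method

The main step, Proposition 4.2, involves no smallness. It says that if the density is bounded above and below and a certain norm of the non-zero modes is square integrable in time, then the non-zero modes decay exponentially. Each of (a) and (b) then closes a continuity argument.

To prove this step we evaluate the sheet in the mass coordinate of the averaged density. This removes the term $v_3^\flat U_y$, which led [HXXY, YZ] to anti-derivatives and weights.

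We use Kanel's density estimate [K], the cross term of Matsumura and Nishida [MN], a local energy estimate in the spirit of [HLM], and acoustic dispersion as in [DG, D1]. The idea of deriving large-data decay from a bounded primitive and an exponential transformation appears in [ABS] and [LL1]. Section 7 gives a version that is uniform in $\varepsilon$.

## 2. Preliminaries

We use the Poincaré inequality $\|f^\sharp\|\le C\|(\partial_1,\partial_2)f\|$ and, on $\mathbb R$, the inequality $\|f\|_\infty^2\le\|f\|\|f'\|$. We also use the Gagliardo–Nirenberg–Moser inequalities, for $1\le k\le3$ and smooth $G$:

$$
\begin{gathered}
\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|,\qquad
\|\nabla^kG(f)\|\le C_{G,\|f\|_\infty}\|\nabla^kf\|,\\
\|fg\|_{H^k}\le C\big(\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k}\big).
\end{gathered}\tag{2.1}
$$

Local well-posedness is standard ([MN]; see also [YZ, Theorem 3.1]). For fixed $\varepsilon$ there is a unique solution with $W\in C_tH^3$ and $\nabla v\in L^2_tH^3$. It continues as long as $\|W\|_{H^3}+\|1/\rho\|_\infty$ stays bounded. Likewise $w$ continues as long as $\|w\|_{H^3}$ stays bounded. Top-order energy estimates are justified by Friedrichs mollification.

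Define

$$
r=\rho^\flat,\qquad \tilde u=(\rho u)^\flat/r,\qquad V=\tilde u_3,\qquad d=u^\flat-\tilde u=-\varepsilon(b^\sharp u^\sharp)^\flat/r .
$$

Averaging the conservative form of (1.1) gives

$$
r_t+(rV)_y=0,\qquad r(\tilde u_t+V\tilde u_y)+\varepsilon^{-2}p(r)_ye_3=\operatorname{diag}(\mu,\mu,\nu)\tilde u_{yy}+F_y, \tag{2.2}
$$

where $F=F_\perp+F_3e_3=\mathcal R+\operatorname{diag}(\mu,\mu,\nu)d_y$ and

$$
\mathcal R=-\big(\rho(u_3^\sharp+d_3)(u^\sharp+d)\big)^\flat-\Big((b^\sharp)^2\int_0^1(1-s)p''(r+s\varepsilon b^\sharp)\,ds\Big)^\flat e_3. \tag{2.3}
$$

Set

$$
n(t)=\|\nabla W^\sharp\|_\infty+\|\mathcal R\|_{H^2}+\|d\|_{H^3},
$$

so that $\|F\|_{H^2}\le Cn$. Our bootstrap hypothesis on $[0,T]$ is

$$
K^{-1}\le\rho\le K,\qquad \int_0^Tn^2\,dt\le K. \tag{H}
$$

**In Sections 3 and 4 the data are $M$-admissible and (H) holds.** The constants $C,c_0>0$ depend on $M$ and $K$, but not on $T$ or $\varepsilon$.

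## 3. The horizontal averages

Define the mass coordinate by $z_y=r$, $z_t=-rV$, $z(0,0)=0$. In this section the independent variables are $(t,z)$. Put

$$
\tau=1/r=1+\varepsilon\phi,\qquad c=c(\tau)=\tau^{-(\gamma+1)/2},\qquad \mathcal U=U(t,z),\qquad S=\tilde u-Ve_3-\mathcal U .
$$

The inverse map $y(t,z)$ satisfies $y_z=\tau$ and $y_t=V$. System (2.2) becomes

$$
\tau_t=V_z,\qquad V_t=\varepsilon^{-1}c^2\phi_z+\nu(V_z/\tau)_z+\partial_zF_3, \tag{3.1}
$$

$$
S_t=\mu(S_z/\tau)_z+\mu\big((\tau^{-1}-1)\mathcal U_z\big)_z+\partial_zF_\perp. \tag{3.2}
$$

The original averages are

$$
b^\flat=-\phi/\tau,\qquad v^\flat=S+Ve_3+d+\big[U(t,z)-U(t,y)\big]. \tag{3.3}
$$

At $t=0$, the numbers $y$ and $z$ have the same sign and comparable size. So the bracket and its derivative have Gaussian bounds at $t=0$, and $\|S(0)\|_{H^1}\le C$.

**Lemma 3.1.**

$$
\sup_{[0,T]}\|(\phi,V,S)\|_{H^1}^2+\int_0^T\|\partial_z(\phi,V,S)\|_{H^1}^2dt+\int_0^T\!\!\int\frac{\phi^2+V^2}{1+z^2}\,dz\,dt\le C .
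$$

*Proof.* Write $Y=\|(\phi_z,V_z)\|^2$.

*Step 1: energy.* The function $h=V-\nu\tau_z/\tau$ satisfies $h_t=\varepsilon^{-1}c^2\phi_z+\partial_zF_3$. Let

$$
\Pi(\tau)=\frac1\gamma\int_1^\tau(1-s^{-\gamma})\,ds,\qquad
\mathcal E=\int\Big(\frac{V^2+h^2}2+\frac{2\Pi(\tau)}{\varepsilon^2}\Big)dz .
$$

Then

$$
\mathcal E'+\nu\int\frac{V_z^2+c^2\phi_z^2}{\tau}=-2\int F_3V_z-\nu\varepsilon\int\frac{\phi_z\,\partial_zF_3}{\tau},
$$

and therefore

$$
\mathcal E'+c_0Y\le Cn^2. \tag{3.4}
$$

Since $\varepsilon^{-2}\Pi\sim\phi^2$, we get $\|(\phi,V)\|+\varepsilon\|\phi_z\|\le C$ and $\int_0^TY\le C$.

*Step 2: first derivatives.* For $Y_1=\int(V_z^2+c^2\phi_z^2)\sim Y$ the singular terms cancel:

$$
\frac12Y_1'+\nu\int\frac{V_{zz}^2}\tau=\int cc'V_z\phi_z^2+\nu\varepsilon\int\frac{\phi_zV_zV_{zz}}{\tau^2}-\int V_{zz}\,\partial_zF_3 .
$$

The first two terms on the right are bounded by $CY^{5/4}\|V_{zz}\|^{1/2}$ and $C\varepsilon\|\phi_z\|Y^{1/4}\|V_{zz}\|^{3/2}$. By Step 1, $(\varepsilon\|\phi_z\|)^4\le C(\varepsilon\|\phi_z\|)^{4/3}\le CY^{2/3}$. Young's inequality gives

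$$
Y_1'+c_0\|V_{zz}\|^2\le CY^{5/3}+Cn^2. \tag{3.5}
$$

As $Y^{5/3}\le Y+Y^2$ and $\int Y\le C$, Gronwall's lemma gives $Y\le C$ and $\int_0^T\|V_{zz}\|^2\le C$. In particular $\|F\|_{H^2}\le Cn$ also holds in the variable $z$.

*Step 3: the second derivative of $\phi$.* Let $\beta=\phi_z/\tau$. Then $h=V-\nu\varepsilon\beta$ and $\varepsilon\beta_t=(V_z/\tau)_z$, so

$$
\frac d{dt}\int\Big(\frac{\nu\varepsilon^2}2\beta_z^2-\varepsilon V_z\beta_z\Big)
=-\int\beta_z(\tau c^2\beta)_z-\varepsilon\int\beta_z\,\partial_z^2F_3+\int V_{zz}(V_z/\tau)_z .
$$

The functional on the left is at least $-CY$. Since $\|\beta\|_4^4\le\|\beta\|^3\|\beta_z\|$ and $Y\le C$, the right side is at most

$$
-c_0\|\beta_z\|^2+C\big(Y+\|V_{zz}\|^2+n^2\big).
$$

Hence $\int_0^T\|\beta_z\|^2\le C$, and so $\int_0^T\|\phi_{zz}\|^2\le C$.

*Step 4: local energy decay.* Let $\alpha=\arctan z$ and $J=\int_0^\phi c(1+\varepsilon s)^2s\,ds\sim\phi^2$. By (3.1),

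$$
\frac d{dt}\int\varepsilon\alpha\phi V+\int\alpha'\Big(\frac{V^2}2+J\Big)=-\varepsilon\int(\alpha'\phi+\alpha\phi_z)\Big(\frac{\nu V_z}\tau+F_3\Big).
$$

The right side is at most $\frac12\int\alpha'J+C(Y+n^2)$. Integration in time gives the bound on the double integral.

*Step 5: tangential velocity.* Multiply (3.2) by $S$ and by $-S_{zz}$. Using $\|\phi_zS_z\|^2\le Y\|S_z\|\|S_{zz}\|$, we obtain

$$
\frac d{dt}\|S\|^2+c_0\|S_z\|^2\le C\|\phi\,\mathcal U_z\|^2+Cn^2, \tag{3.6}
$$

$$
\frac d{dt}\|S_z\|^2+c_0\|S_{zz}\|^2\le CY^2\|S_z\|^2+\frac{CY}{1+t}+\frac{C\|\phi\|^2}{(1+t)^2}+Cn^2. \tag{3.7}
$$

We have $|\mathcal U_z|^2\le C/(1+z^2)$ uniformly in $t$. So Step 4 makes the right side of (3.6) integrable. Then the right side of (3.7) is integrable too. ∎

Set $\ell=n+\|\partial_z(\phi,V,S)\|_{H^1}+(1+t)^{-3/4}$ and $g=\|\nabla(b,u)\|_\infty$. Since $u^\flat=S+Ve_3+\mathcal U+d$ and $\partial_y=\tau^{-1}\partial_z$, Lemma 3.1 yields

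$$
\int_0^T\ell^2\le C,\qquad \|\partial_y^2(b,u)^\flat\|\le C\ell,\qquad g\le C\ell+C(1+t)^{-1/2}. \tag{3.8}
$$

In particular,

$$
\int_s^tg^2\le C+C\log(1+t-s)\qquad(0\le s\le t\le T). \tag{3.9}
$$

## 4. Higher derivatives and non-zero modes

We return to Eulerian coordinates. Put

$$
\kappa=\frac{\gamma-1}2,\qquad q=\frac{\rho^\kappa-1}{\kappa\varepsilon},\qquad a=\frac{\rho^\kappa}\varepsilon=\frac1\varepsilon+\kappa q,\qquad D_t=\partial_t+u\cdot\nabla .
$$

Then (1.1) reads

$$
D_tq+a\operatorname{div}u=0,\qquad D_tu+a\nabla q=\rho^{-1}Lu. \tag{4.1}
$$

We have $\varepsilon a\sim1$ and $|\nabla q|+|\nabla a|+|\nabla\rho^{-1}|\le Cg$. Apply (2.1) to $\varepsilon b$ and $\varepsilon q$. For $1\le k\le3$ this gives $\|\nabla^kq\|\sim\|\nabla^kb\|$ and $\|\nabla^k\rho^{-1}\|\le C\|\nabla^kb\|$.

**Lemma 4.1.** *Suppose that $\Sigma=(\sigma,\omega)\in C_tH^1$, with $\omega\in L^2_tH^2$, solves*

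$$
D_t\sigma+a\operatorname{div}\omega=f_0,\qquad D_t\omega+a\nabla\sigma-\rho^{-1}L\omega=f_1 .
$$

*Let $N=\|f_0\|_{H^1}+\|f_1\|$. There is a functional $\mathcal H\sim\|\Sigma\|_{H^1}^2$ with*

$$
\mathcal H'+c_0\big(\|\nabla\sigma\|^2+\|\nabla\omega\|_{H^1}^2\big)\le C(g+g^2)\mathcal H+CN\mathcal H^{1/2}+CN^2 .
$$

*Proof.* Let $\mathcal B=(g+g^2)\|\Sigma\|_{H^1}^2+N\|\Sigma\|_{H^1}+N^2$. Test the system with $\Sigma$. Also test the gradient of the first equation with $\nabla\sigma$, and the second equation with $-\Delta\omega$.

The transport terms are $O(\mathcal B)$, and so is $\int a\operatorname{div}(\sigma\omega)=-\int\sigma\,\omega\cdot\nabla a$. Since $\nabla\operatorname{div}-\Delta=\operatorname{curl}\operatorname{curl}$, integration by parts gives

$$
\Big|\int m\,\nabla\varphi\cdot(\nabla\operatorname{div}\omega-\Delta\omega)\Big|\le C\|\nabla m\|_\infty\|\nabla\varphi\|\|\nabla\omega\| .
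$$

With $(m,\varphi)=(a,\sigma)$ this bounds the remaining singular term. With $(m,\varphi)=(\rho^{-1},\operatorname{div}\omega)$ it gives $\int\rho^{-1}L\omega\cdot\Delta\omega\ge c_0\|\nabla^2\omega\|^2-C\mathcal B$. Thus

$$
\frac d{dt}\|\Sigma\|_{H^1}^2+c_0\|\nabla\omega\|_{H^1}^2\le C\mathcal B .
$$

Next,

$$
\begin{aligned}
\frac d{dt}\,\varepsilon\!\int\omega\cdot\nabla\sigma
&=-\int\varepsilon a|\nabla\sigma|^2+\int\varepsilon a(\operatorname{div}\omega)^2+\varepsilon\int\rho^{-1}L\omega\cdot\nabla\sigma+O(\mathcal B)\\
&\le-c_0\|\nabla\sigma\|^2+C\|\nabla\omega\|_{H^1}^2+C\mathcal B .
\end{aligned}
$$

Take $\mathcal H=\|\Sigma\|_{H^1}^2+c_1\varepsilon\int\omega\cdot\nabla\sigma$ with $c_1>0$ small. ∎

**Proposition 4.2.** *Under* (H), *the following hold on $[0,T]$:*

$$
\|b\|_{H^3}+\|u\|_\infty+\|\nabla u\|_{H^2}\le C,\qquad \|v\|\le C(1+t)^{1/2}, \tag{4.2}
$$

$$
\int_0^T\big(\|\nabla^2b\|_{H^1}^2+\|\nabla^2u\|_{H^2}^2\big)dt\le C, \tag{4.3}
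$$

$$
\|W^\sharp\|_{H^2\cap W^{1,\infty}}+n+\|F\|_{W^{1,1}}\le C\|W_0^\sharp\|^{1/36}e^{-c_0t}. \tag{4.4}
$$

*Proof. Step 1: second and third derivatives.* Apply Lemma 4.1 to every second spatial derivative of $(q,u)$. Let $X\sim\|\nabla^2(b,u)\|_{H^1}^2$ be the sum of the resulting functionals.

The sources consist of products $\nabla(q,u)\,\nabla^2(q,u)$. In $f_1$ there are also the terms $\nabla\rho^{-1}\nabla^3u$ and $\nabla^2\rho^{-1}\nabla^2u$. By (2.1),

$$
\|\nabla^2(q,u,\rho^{-1})\|_4^2\le CgX^{1/2},
$$

so $N\le CgX^{1/2}$. Poincaré's inequality and (3.8) give $X\le C\|\nabla^3(q,u)\|^2+C\ell^2$. After using Young's inequality on the term $gX$, we get

$$
X'+c_0\big(X+\|\nabla^4u\|^2\big)\le Cg^2X+C\ell^2. \tag{4.5}
$$

By (3.9) and Gronwall's lemma,

$$
X(t)\le Ce^{-c_0t/2}+C\int_0^te^{-c_0(t-s)/2}\ell(s)^2\,ds .
$$

Hence $\sup X+\int_0^TX\le C$. By (3.8), $\int_0^Tg^2X\le C$. Integrating (4.5) now gives (4.3).

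*Step 2: lower-order norms.* The bound on $X$ and Lemma 3.1 give $\|W^\sharp\|_{H^3}+\|b\|_{H^3}\le C$. Both $d$ and $\mathcal R$ are at least quadratic in $W^\sharp$. So (2.1) and the Cauchy–Schwarz inequality give

$$
\|\mathcal R\|_{H^3}+\varepsilon^{-1}\|d\|_{H^3}\le C\|W^\sharp\|_\infty,\qquad \|F\|_{W^{1,1}}\le C\|W^\sharp\|_{H^2}^2. \tag{4.6}
$$

The first part of (4.2) follows from $u^\flat=S+Ve_3+\mathcal U+d$.

Since $|y(t,0)|\le Ct$ and $y_z\sim1$, the numbers $y$ and $z$ have the same sign and comparable size when $|z|\ge C(1+t)$. The bracket in (3.3) therefore has $L^2$ norm at most $C(1+t)^{1/2}$. This completes (4.2).

*Step 3: non-zero modes.* Apply Lemma 4.1 to $(\sigma,\omega)=\partial_j(q,u)$ for $j=1,2$, and call the sum of the two functionals $Z$. Now

$$
f_0=-\omega\cdot\nabla q-\kappa\sigma\operatorname{div}u,\qquad f_1=-\omega\cdot\nabla u-\kappa\sigma\nabla q+\partial_j(\rho^{-1})Lu .
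$$

Since $|\partial_j\rho^{-1}|\le C|\sigma|$ and $H^1\subset L^4$, we have $N\le C(g+X^{1/2})Z^{1/2}$. The functions $\sigma,\omega$ have zero horizontal mean, so the dissipation controls $Z$. Thus

$$
Z'+c_0Z\le C(g^2+X)Z .
$$

By (3.9) and Step 1, $Z(t)\le Ce^{-c_0t/2}Z(0)$. Moreover,

$$
\|W^\sharp\|\le CZ^{1/2},\qquad Z(0)^{1/2}\le C\|W_0^\sharp\|_{H^2}\le C\|W_0^\sharp\|^{1/3}.
$$

Finally, $H^{11/4}\subset W^{1,\infty}$, and interpolation with $H^3$ gives $\|W^\sharp\|_{H^{11/4}}\le C\|W^\sharp\|^{1/12}$. Together with (4.6), this proves (4.4). ∎

## 5. The incompressible flow and the low Mach limit

**Lemma 5.1.** *Let $w$ solve (1.2) with $\|w(0)\|_{H^3}\le M$.*

1. *If $\|\nabla w\|\le A$ on $[0,T]$, then $\sup_{[0,T]}\|w\|_{H^3}^2+\int_0^T\|\nabla w\|_{H^3}^2\le C(M,A)$.*
2. *If $w$ is global, then $\sup_t\|\nabla w\|<\infty$.*
3. *There are $A(M)\ge1$ and $\delta_0(M)>0$ such that $w$ is global with $\|\nabla w\|\le A(M)$ whenever $w(0)$ is independent of $x_1$ or $\|w(0)^\sharp\|\le\delta_0(M)$.*

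*Proof.* Incompressibility gives $w_3^\flat=0$. Hence

$$
\frac d{dt}\|w\|^2+2\mu\|\nabla w\|^2=-2\int w_3^\sharp\,U_y\cdot w^\sharp\le C(1+t)^{-1/2}\|w^\sharp\|^2 .
$$

Use Gronwall's lemma up to a fixed large time, and Poincaré's inequality afterwards. With $E=\|\nabla w\|^2$, we get $\sup\|w\|^2+\int E\,dt\le C(M)$ on the whole lifespan.

Since $\|w_3\|\le C\|\nabla w\|$, the next energy estimate is

$$
E'+2\mu\|\nabla^2w\|^2\le CE+2|I|,\qquad I=\sum_{i,j}\int\partial_jw_i\,\partial_iw\cdot\partial_jw. \tag{5.1}
$$

We have $|I|\le C\|\nabla w\|_3^3\le CE^{3/4}\|\nabla w\|_{H^1}^{3/2}$, and so

$$
E'+\mu\|\nabla^2w\|^2\le C(E+E^3). \tag{5.2}
$$

(1) By (5.2), $\int_0^T\|\nabla^2w\|^2\le C$. For $k=2,3$, the usual estimate is

$$
\frac d{dt}\|\nabla^kw\|^2+\mu\|\nabla^{k+1}w\|^2\le C\|w\|_\infty^2\|\nabla^kw\|^2+C\|\nabla w\|_{H^{k-1}}^2 .
$$

As $\|w\|_\infty^2\le C+C\|\nabla^2w\|^2$, Gronwall's lemma applies, first for $k=2$ and then for $k=3$.

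(2) By (5.2), $(\arctan E)'\le CE$. Choose $t_1$ with $E(t_1)\le1$ and $C\int_{t_1}^\infty E\le\pi/8$. Then $E$ is bounded on $[t_1,\infty)$.

(3) If $w$ is independent of $x_1$, the two-dimensional Gagliardo–Nirenberg inequality gives $|I|\le CE\|\nabla w\|_{H^1}$. Then $E'\le C(E+E^2)$, so $E\le C(M)$. By part (1), $w$ is global.

For the other case, note that the term of $I$ with three zero modes vanishes, because $w_3^\flat=0$. So $|I|\le C\|\nabla w^\sharp\|_\infty E$. As long as $\|\nabla w^\sharp\|_\infty\le1$, (5.1) gives $E\le C(M)$, and part (1) applies. Moreover,

$$
\frac12\frac d{dt}\|w^\sharp\|^2+\mu\|\nabla w^\sharp\|^2=-\int w_3^\sharp\,\partial_y(U+w^\flat)\cdot w^\sharp,
$$

and $\int_0^t\|\partial_y(U+w^\flat)\|_\infty\le C(1+t)^{1/2}$. The Poincaré and Gronwall inequalities give $\|w^\sharp(t)\|\le C\|w(0)^\sharp\|$. By interpolation, $\|\nabla w^\sharp\|_\infty\le C\delta_0^{1/12}\le\frac12$ for small $\delta_0$. A continuity argument finishes the proof. ∎

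**Lemma 5.2.** *Fix $B$. Suppose that $T\le B$ and $\|W\|_{H^3}+\|w\|_{H^3}\le B$ on $[0,T]$. Then, as $\varepsilon\to0$,*

$$
\|(b,\mathbb Qv)^\sharp\|_{L^4(0,T;L^\infty)}+\|\mathbb Pv-w\|_{L^\infty(0,T;L^2)}\to0,
$$

*uniformly over all such $T$ and all such solutions.*

*Proof.* Constants here depend on $B$. For small $\varepsilon$ we have $\frac12\le\rho\le2$, and

$$
\begin{aligned}
b_t+\varepsilon^{-1}\operatorname{div}v&=-\operatorname{div}(bu),\\
v_t+\varepsilon^{-1}\nabla b&=-u\cdot\nabla u-\varepsilon^{-1}(\rho^{\gamma-2}-1)\nabla b+\rho^{-1}Lu-\mu U_{yy}.
\end{aligned}\tag{5.3}
$$

The right sides are bounded in $L^\infty_tH^1$.

*Non-zero acoustic modes.* On the horizontal frequency $k\in2\pi\mathbb Z^2\setminus\{0\}$, the free evolution of $(b,\mathbb Qv)$ diagonalizes into the groups $\exp(\pm i\varepsilon^{-1}t\sqrt{|k|^2-\partial_y^2})$. The phase $\sqrt{|k|^2+\xi^2}$ has nonvanishing second derivative in $\xi$. After a smooth cutoff to frequencies $|k|+|\xi|\lesssim R$, van der Corput's lemma bounds the kernels by $C_R(\varepsilon/|t|)^{1/2}$.

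The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality then bound the truncated groups from $L^2$ to $L^4_tL^\infty$ by $C_R\varepsilon^{1/4}$. Use Duhamel's formula for the low frequencies and the $H^3$ bound for the high ones:

$$
\|(b,\mathbb Qv)^\sharp\|_{L^4_tL^\infty}\le C_R\varepsilon^{1/4}+CR^{-3/2}.
$$

Let $\varepsilon\to0$ and then $R\to\infty$.

*Zero acoustic modes.* We have $\mathbb Qv^\flat=v_3^\flat e_3$. By (5.3), $(\partial_t\pm\varepsilon^{-1}\partial_y)(b\pm v_3)^\flat$ is bounded in $L^\infty_tL^2$. Integration along characteristics and Minkowski's inequality give

$$
\sup_y\int_0^T|v_3^\flat(t,y)|^2dt\le C\varepsilon .
$$

Let $\varpi=\operatorname{curl}u$. By (5.3), both $\varpi$ and $\varpi_t$ are bounded in $L^\infty_tL^2$. Hence

$$
\int_{\mathbb R}\sup_t\|\varpi(t,\cdot,y)\|_{L^2(\mathbb T^2)}^2\,dy\le\|\varpi(0)\|^2+2\int_0^T\|\varpi\|\|\varpi_t\|\le C .
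$$

It follows that $\|v_3^\flat\varpi\|_{L^2_tL^2}^2\le C\varepsilon$. Together with the previous step, this shows that $\varpi\times\mathbb Qv\to0$ in $L^2_tL^2$.

*Solenoidal part.* The field $u^*=U+\mathbb Pv$ also has curl $\varpi$, so

$$
u\cdot\nabla u=u^*\cdot\nabla u^*+\varpi\times\mathbb Qv+\tfrac12\nabla\big(|u|^2-|u^*|^2\big).
$$

Thus $\mathbb Pv$ solves (1.2) with the additional force $\mathbb P\big((\rho^{-1}-1)Lu-\varpi\times\mathbb Qv\big)$, which tends to $0$ in $L^2_tL^2$. Since $\|\nabla(U+w)\|_\infty\le C$, the $L^2$ estimate for $\mathbb Pv-w$ completes the proof. ∎

## 6. Global existence and convergence

In each case we find a $K$ such that (H) holds for small $T$, and such that (H) on $[0,T]$ implies (H) with strictly better constants. By continuity and (4.2), the solution is then global and (H) holds for every $T$.

**Case (a).** We have $\mathcal E(0)\le E_0(M)$. Suppose that $\mathcal E(t)\le E_0+1$. Since $\nu\tau_z/\tau=V-h$ and $\varepsilon\le M$,

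$$
\Big|\int_1^{\tau(t,z)}\frac{\sqrt{\Pi(s)}}s\,ds\Big|\le\big\|\sqrt{\Pi(\tau)}\big\|\,\|\tau_z/\tau\|\le C(M).
$$

The integral on the left diverges as $\tau\to0$ and as $\tau\to\infty$. Hence $K_1^{-1}\le r\le K_1$, with $K_1\ge1$ depending only on $M$. Enlarge $K_1$ so that $\rho(0)$ obeys the same bounds, and take $K=4K_1$.

Under (H), (4.4) and (3.4) give

$$
\int_0^Tn^2\le C\delta^{1/18},\qquad \mathcal E\le E_0+C\delta^{1/18},\qquad |\rho-r|\le C\delta^{1/36}.
$$

For small $\delta$ we conclude that $\int_0^Tn^2\le1$ and $(2K_1)^{-1}\le\rho\le2K_1$. This improves (H).

**Case (b).** Put

$$
n_w=\|\nabla w^\sharp\|_\infty+\|(w_3^\sharp w^\sharp)^\flat\|_{H^2}.
$$

By Lemma 5.1(1), $\int_0^\infty n_w^2\le K_0(M,A)$. Take $K=K_0+4$. For small $\varepsilon$, (H) holds for small $T$.

Assume (H) on $[0,T]$. By (4.2), $|\rho-1|\le C\varepsilon\le\frac12$ for small $\varepsilon$. By (4.4), there is $T_*=T_*(M,K)$ such that the times $t\ge T_*$ contribute at most $1$ to $\int_0^Tn^2$.

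On $[0,\min(T,T_*)]$, Lemma 5.2 applies with $B$ depending only on $M$ and $A$. So $W^\sharp-(0,w^\sharp)\to0$ in $L^2_tL^\infty$. This difference is bounded in $H^3\subset C^{1,1/2}$, so it also tends to $0$ in $L^2_tW^{1,\infty}$.

By (4.6), $\|d\|_{H^3}\le C\varepsilon$. By (2.3),

$$
\|\mathcal R+(w_3^\sharp w^\sharp)^\flat\|\le C\varepsilon+C\|W^\sharp-(0,w^\sharp)\|_\infty .
$$

The function on the left is bounded in $H^3$, so it tends to $0$ in $L^2_tH^2$. Therefore $n-n_w\to0$ in $L^2(0,\min(T,T_*))$, uniformly in the data and in $T$. For $\varepsilon\le\delta(M,A)$ we obtain $\int_0^Tn^2\le K_0+2$. This improves (H).

**Proof of (1.3) and (1.4).** Proposition 4.2 gives everything except $\|W^\flat\|_\infty\to0$.

The functions $Y_1$ and $\|S_z\|^2$ are integrable in time. By (3.5) and (3.7), their derivatives are bounded above by integrable functions. So both tend to $0$, and $\|(\phi,V,S)\|_\infty\to0$. Also $\|d\|_\infty\to0$.

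It remains to treat the bracket in (3.3). By Lemma 3.1, $t\mapsto\|V(t)\|_{L^2(0,1)}$ belongs to $L^2(0,\infty)$. Since $y_t=V$, we get $\int_0^1y(t,z)\,dz=o(\sqrt t)$. Since $(y-z)_z=\varepsilon\phi$ is bounded in $L^2$,

$$
|y(t,z)-z|\le o(\sqrt t)+C|z|^{1/2}.
$$

For $|z|\le t^{3/4}$ the right side is $o(\sqrt t)$, while $\|U_y\|_\infty\le Ct^{-1/2}$. For $|z|\ge t^{3/4}$ and large $t$ we have $|y-z|\le|z|/2$. In that region $U(t,y)$ and $U(t,z)$ both converge uniformly to $\bar u\operatorname{sgn}z$. So the bracket tends to $0$ uniformly. ∎

## 7. Optimal rates

Assume now that $\|W_0^\flat\|_1\le M$. Then $\|(\phi,V,S)(0)\|_1\le C$. We work in the variables $(t,z)$. Lemma 3.1 and (4.4) hold on $[0,\infty)$.

**Lemma 7.1.** *For all $T,t,z$,*

$$
\int_0^T\|(\phi,V)\|^2dt\le C(1+T)^{1/2},\qquad |y(t,z)-z|\le C .
$$

*Proof. Step 1: an almost conserved quantity.* Put

$$
R=V-\frac1\varepsilon\int_1^\tau c(s)\,ds,\qquad \mathcal T=\partial_t+\frac c\varepsilon\partial_z,\qquad D=\frac\nu{2\tau},\qquad \psi=|\phi_z|+|V_z| .
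$$

The Riemann invariant $R$ is bounded in $H^1$. By (3.1),

$$
R_z=V_z-c\phi_z,\qquad \mathcal TR=2(DV_z)_z+\partial_zF_3,\qquad 2V_z=R_z+\mathcal T\tau. \tag{7.1}
$$

For any smooth function $P=P(\tau)$,

$$
P_t+\varepsilon^{-1}(cP)_z=P'R_z+(2cP'+c'P)\phi_z. \tag{7.2}
$$

Let $\theta(\tau)=c^{-1/2}$, so that $2c\theta'+c'\theta=0$. Let $\vartheta(\tau)$ solve $2c\vartheta'+c'\vartheta=\theta''/2$ with $\vartheta(1)=0$. Define

$$
\eta=\theta R+\varepsilon\vartheta R^2,\qquad \eta_R=\theta+2\varepsilon\vartheta R .
$$

By (7.1) and (7.2),

$$
\begin{aligned}
\eta_t+\varepsilon^{-1}(c\eta)_z&=\theta'RR_z+\varepsilon R^2\big(\vartheta'R_z+\tfrac12\theta''\phi_z\big)+\eta_R\,\mathcal TR\\
&=\partial_z\big(\tfrac12\theta'R^2+\tfrac\varepsilon3\vartheta'R^3+2D\eta_RV_z\big)+G,
\end{aligned}
$$

where

$$
G=-\tfrac{\varepsilon^2}3\vartheta''\phi_zR^3-2DV_z\,\partial_z\eta_R+\eta_R\,\partial_zF_3 .
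$$

Since $\|R\|_6^3\le\|R\|^2\|R_z\|$, we have $\|G\|_1\le CY+Ce^{-c_0t}$. Also $\|R\|_\infty^4\le CY$. Hence

$$
m(t):=\|G\|_1+\|R\|_\infty^4+\|\psi\|^2+\|\psi\|_\infty^2\quad\text{satisfies}\quad\int_0^\infty m\,dt\le C .
$$

Let $k(\tau)$ satisfy $k'=D\theta$ and $k(1)=0$. We have $\eta_z=\theta R_z+O(|R|\psi)$. So the last identity in (7.1) gives

$$
2D\eta_RV_z=D\eta_z+\mathcal Tk+O(|R|\psi).
$$

Therefore $\zeta=\eta-k_z$ satisfies

$$
\zeta_t+\varepsilon^{-1}(c\zeta)_z=(D\eta_z+Q)_z+G,\qquad |Q|\le C(R^2+\psi^2).
$$

Put $\bar G=\int_{-\infty}^zG$, and define

$$
\Phi_*=\int_{-\infty}^z\eta(0)+\int_0^t\bar G\,ds,\qquad
\Phi=\Phi_*-k(\tau(0))+\int_0^t\big(D\eta_z+Q-\varepsilon^{-1}c\zeta\big)ds .
$$

Then $|\Phi_*|\le C$, $\Phi-\Phi_*\in C_tH^1$, and

$$
\Phi_z=\zeta,\qquad \mathcal T\Phi=D\eta_z+Q+\bar G. \tag{7.3}
$$

*Step 2: an inequality with exponential weights.* Let $\Gamma(t,z)$ be one of the comparison functions chosen in Steps 3 and 4. Put $\Xi=\Phi-\Gamma$ and $j=\Gamma_z$. For $\Lambda\ge1$, let $f(x)$ be $\cosh(\Lambda x)-1$ or $\cosh(\Lambda x_\pm)-1$. In each case

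$$
f+|f'|\le\frac2\Lambda f'',\qquad 0\le f''\le\Lambda^2(1+f).
$$

Below, $f,f',f''$ are evaluated at $\Xi$. By (7.2),

$$
\frac d{dt}\int\theta f=\int\theta'R_zf+\int\theta f'\,\mathcal T\Xi .
$$

Insert (7.3), and integrate by parts the terms containing $R_z$ and $\eta_z$. This gives, with $C$ independent of $\Lambda$,

$$
\frac d{dt}\int\theta f+\int\theta Df''\,\Xi_z\eta\le C\int(f+|f'|)\big(R^2+\psi^2+\Xi_z^2\big)+\int\theta f'(\bar G-\mathcal T\Gamma).
$$

Since $\eta=\Xi_z+j+k_z$, $|k_z|\le C\psi$ and $|R|\le C|\eta|+CR^2$, we have

$$
\Xi_z\eta\ge\tfrac12\Xi_z^2-C(j^2+\psi^2),\qquad R^2\le C\big(\Xi_z^2+j^2+\psi^2+R^4\big). \tag{7.4}
$$

Fix $\Lambda$ so large that the terms with $\Xi_z^2$ on the right are absorbed. Then

$$
\frac d{dt}\int\theta f+c_0\int f''\,\Xi_z^2\le C\int f''(j^2+\psi^2)+C\int(f+|f'|)R^4+\int\theta f'(\bar G-\mathcal T\Gamma). \tag{7.5}
$$

*Step 3: $\Phi$ is bounded.* Take

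$$
\Gamma=\pm C_1\Big(1+\int_0^tm\Big),\qquad f(x)=\cosh(\Lambda x_\pm)-1,
$$

with $C_1>\sup|\Phi_*|+\|\Phi(0)\|_\infty$. Then $j=0$. The function $f(\Xi)$ has bounded support in $z$ and vanishes at $t=0$. For $C_1$ large,

$$
C|f'|R^4+\theta f'(\bar G-\mathcal T\Gamma)\le|f'|\,m\,(C+\theta-C_1\theta)\le0 .
$$

So (7.5) gives $\frac d{dt}\int\theta f\le Cm\,(1+\int\theta f)$. By Gronwall's lemma, $\|\Xi_\pm\|\le C$. Since $\|\Xi_z\|=\|\zeta\|\le C$, it follows that $\|\Xi_\pm\|_\infty\le C$. Using both signs, we get $|\Phi|\le C$.

*Step 4: comparison with a heat flow.* Now let $\Gamma$ solve

$$
\Gamma_t+\varepsilon^{-1}\Gamma_z=\Gamma_{zz}+\bar G,\qquad \Gamma(0)=\Phi_*(0).
$$

Then $|\Gamma|\le C$. The function $j$ solves the same equation with datum $\eta(0)$ and source $G$. The heat kernel has $L^2$ norm $Ct^{-1/4}$, so Minkowski's inequality gives

$$
\Big(\int_0^T\|j\|^2dt\Big)^{1/2}\le CT^{1/4}\Big(\|\eta(0)\|_1+\int_0^\infty\|G\|_1\,dt\Big)\le CT^{1/4}. \tag{7.6}
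$$

Also $j\in L^2_{\rm loc}H^1$, so $\Gamma-\Phi_*$ and $\Xi$ lie in $C_tL^2$. Moreover $\Xi(0)=-k(\tau(0))$.

Take $f(x)=\cosh(\Lambda x)-1$. By Step 3, $\Xi$ is bounded. Hence $f,f',f''$ are bounded, and $f''\ge1$. We have $\bar G-\mathcal T\Gamma=-j_z-\varepsilon^{-1}(c-1)j$ and $|c-1|\le C\varepsilon|\phi|$. After an integration by parts, the last term of (7.5) is at most $C(\|\Xi_z\|+\|\phi_z\|+\|\phi\|)\|j\|$. Therefore

$$
\frac d{dt}\int\theta f+c_0\|\Xi_z\|^2\le C\big(\|j\|^2+\|\phi\|\|j\|+Y+\|R\|_4^4\big).
$$

Note that $\|R\|_4^4\le\|R\|^3\|R_z\|\le C\|R\|Y^{1/2}$. Write $\mathcal I=\int_0^T\|(\phi,V)\|^2dt$. Integrate in time and use (7.4) and (7.6):

$$
\int_0^T\|R\|^2dt\le C(1+T)^{1/2}+C(1+T)^{1/4}\mathcal I^{1/2}. \tag{7.7}
$$

*Step 5: conclusion.* System (3.1) is invariant under $(\phi,V,F_3)(z)\mapsto(\phi,-V,F_3)(-z)$. So Steps 1–4 also apply to $\tilde R=-V-\varepsilon^{-1}\int_1^\tau c$. Since $R^2+\tilde R^2\sim\phi^2+V^2$, (7.7) yields $\mathcal I\le C(1+T)^{1/2}$.

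Next, $(\Phi+k)_z=\eta=R+O(\phi^2+V^2)$. By Step 3, the integrals of $R$ over all intervals are uniformly bounded. The same holds for $\tilde R$. Since $R+\tilde R=-2\phi+O(\phi^2)$, it also holds for $\phi$.

Thus $y(t,z)-z$, whose derivative is $\varepsilon\phi$, has uniformly bounded oscillation in $z$. Finally, $|y(0,z)-z|\le C$, and for fixed $t$ we have $y(t,z)-y(0,z)=\int_0^tV\,ds\to0$ as $z\to\infty$. Hence $|y-z|\le C$. ∎

**Proof of (1.5) and (1.6).**

*Acoustic part.* We have $\mathcal E\le C(\|(\phi,V)\|^2+Y)$, so Lemma 7.1 gives $\int_0^t\mathcal E\le C(1+t)^{1/2}$. By (3.4), $\mathcal E(t)\le\mathcal E(s)+Ce^{-c_0s}$ for $s\le t$. Average over $s\in[0,t]$, and use (3.4) again:

$$
\|(\phi,V)(t)\|^2+\int_t^\infty Y\,ds\le C(1+t)^{-1/2}.
$$

Let $\tilde Y=Y_1+(1+t)^{-3/2}$. By (3.5) and (4.4), $\tilde Y'\le C\tilde Y^{5/3}$, that is, $(\tilde Y^{1/3})'\le C\tilde Y$. For $t\ge1$, pick $s\in[t/2,t]$ with $\tilde Y(s)\le Ct^{-3/2}$. Then

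$$
\tilde Y(t)^{1/3}\le\tilde Y(s)^{1/3}+C\int_s^t\tilde Y\le Ct^{-1/2}.
$$

So $Y\le C(1+t)^{-3/2}$.

*Tangential part.* By (3.7) and Gronwall's lemma, $\|S_z(t)\|^2\le C\|S_z(s)\|^2+C(1+s)^{-3/2}$ for $s\le t$. Average over $s\in[t/2,t]$, and use (3.6) with $\|\phi\,\mathcal U_z\|^2\le C(1+t)^{-3/2}$. For $t\ge1$ this gives

$$
\|S_z(t)\|^2\le Ct^{-1}\|S(t/2)\|^2+Ct^{-3/2}. \tag{7.8}
$$

In particular $\|S_z\|\le C(1+t)^{-1/2}$. Rewrite (3.2) as

$$
S_t-\mu S_{zz}=\partial_z\big[\mu(\tau^{-1}-1)(S_z+\mathcal U_z)+F_\perp\big].
$$

The bracket has $L^1$ norm at most $C\|\phi\|(\|S_z\|+\|\mathcal U_z\|)+Ce^{-c_0t}\le C(1+t)^{-1/2}$. By Duhamel's formula,

$$
\|S(t)\|\le C(1+t)^{-1/4}+C\int_0^t(t-s)^{-3/4}(1+s)^{-1/2}ds\le C(1+t)^{-1/4}.
$$

Now (7.8) gives $\|S_z\|\le C(1+t)^{-3/4}$.

*Return to Eulerian coordinates.* Since $|y-z|\le C$, the bracket in (3.3) has $L^2$ norm at most $C\|U_y\|\le C(1+t)^{-1/4}$. Its $y$-derivative has $L^2$ norm at most

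$$
C\|\phi\|\|U_y\|_\infty+C\|U_{yy}\|\le C(1+t)^{-3/4}.
$$

So (3.3) gives $\|W^\flat\|\le C(1+t)^{-1/4}$ and $\|\partial_yW^\flat\|\le C(1+t)^{-3/4}$. Hence $\|W^\flat\|_\infty\le C(1+t)^{-1/2}$. With (4.4), this proves (1.6).

Finally, (1.5) follows from (1.6), (4.2), (4.3) and $\int_0^\infty\|U_{yy}\|_{H^2}^2\,dt<\infty$. Theorem 1.1 is proved. ∎

## 8. Proof of the corollaries

*Corollary 1.2.* Take $A(M)$ and $\delta_0(M)$ from Lemma 5.1(3). Let $\delta_1$ be the threshold of Theorem 1.1 for $(M,A(M))$, and put $\delta(M)=\min(\delta_0,\delta_1^2)$. If $\varepsilon\|W_0^\sharp\|\le\delta_1^2$, then $\|W_0^\sharp\|\le\delta_1$ or $\varepsilon\le\delta_1$. In the first case (a) holds. In the second case (b) holds, by Lemma 5.1(3). ∎

*Corollary 1.3.* If $w$ is global, Lemma 5.1(2) shows that (b) holds for some $A$ and all small $\varepsilon$. The uniform bounds on bounded time intervals are then given by (4.2).

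Conversely, assume these bounds, and suppose that $w$ has a finite lifespan $T^*$. For each $T<T^*$, Lemma 5.2 gives $\mathbb Pv(T)\to w(T)$ in $L^2$. Hence $\|w(T)\|_{H^3}\le\liminf_{\varepsilon\to0}\|v(T)\|_{H^3}$. The right side stays bounded as $T\uparrow T^*$, which contradicts the continuation criterion.

If also $W_0^\flat\in L^1$, then (1.6) gives $\|\mathbb Pv(t)\|\le C(1+t)^{-1/4}$ uniformly in $\varepsilon$. The limit $w$ obeys the same bound. Together with Lemma 5.2, this gives $\sup_t\|\mathbb Pv-w\|\to0$. Interpolation with the uniform $H^3$ bounds gives the convergence in $H^2$. ∎
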